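\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}\newcommand{\BD}{\mathbb D}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}\newcommand{\CR}{\mathcal R}
\newcommand{\sL}{\mathsf L}\newcommand{\sM}{\mathsf M}\newcommand{\sU}{\mathsf U}
\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}\newcommand{\sh}{\mathsf h}
\newcommand{\sF}{\mathsf F}\newcommand{\sC}{\mathsf C}
\newcommand{\End}{\operatorname{End}}\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Ad}{\operatorname{Ad}}
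\newcommand{\gr}{\operatorname{gr}}\newcommand{\rtt}{\mathrm{rtt}}

\begin{document}
\title[Classification of rational Lax matrices]
{Classification of rational Lax matrices via\\ antidominantly shifted Yangians: all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra and every nontrivial finite-dimensional irreducible module of its
Yangian, we classify the invertible solutions of the RTT relation, without prescribing their
behaviour at $z=\infty$. Once the centre is a field, every solution comes from a unique
antidominantly shifted Yangian, up to a scalar series and constant left and right factors.
Over a domain, every polynomial solution is, up to such factors, the Lax matrix $\sT_D(z)$ of a
unique divisor $D$ on $\mathbb P^1$. In particular, the families of Frassek--Pestun--Tsymbaliuk
and Frassek--Tsymbaliuk are complete.
\end{abstract}
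\maketitle

\section{Introduction}

\subsection{Summary}
We prove converses to the two main constructions of \cite{FPT} (type $A$) and \cite{FT}
(types $B,C,D$), for every simple Lie algebra:
\begin{itemize}
\item The Gauss decomposition imposed in the RTT realization of antidominantly shifted Yangians
is automatic. For an invertible matrix with fixed Casimirs it follows from the RTT relation, up
to constant left and right factors.
\item The matrices $\sT_D(z)$ attached to divisors on $\mathbb P^1$ exhaust the invertible
polynomial Lax matrices over domains, up to a scalar and the same constant factors.
\end{itemize}

Let $\fg$ be a complex simple Lie algebra. Fix an irreducible representation
$\pi\colon Y(\fg)\to\End V$ with $1<\dim V<\infty$, and let $R(z)$ be its $R$-matrix.
A \emph{Lax matrix} over a $\BC$-algebra $\CB$ is a solution
$T(z)\in\End V\otimes\CB((z^{-1}))$ of
\begin{equation}\label{rtt}
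 R_{12}(z-w)T_1(z)T_2(w)=T_2(w)T_1(z)R_{12}(z-w).
\end{equation}

Solutions of the form $1+O(z^{-1})$ are governed by the Yangian; see \cite{D1,W}, and \cite{JLM}
for explicit formulas in classical types. The algebras of \cite{FPT,FT}, where $V$ is the vector
representation, are defined by \eqref{rtt} together with a second family of relations. The latter
prescribes a Gauss decomposition of $T(z)$ and the leading terms of its factors. These algebras
are shown there to be extensions of the antidominantly shifted Yangians $Y_\mu$ by a polynomial
centre. The difference operator representations of \cite{GKLO,BFN,NW} then produce polynomial
Lax matrices $\sT_D(z)$. Costello--Gaiotto--Yagi \cite{CGY} argued on physical grounds that
shifted Yangians classify the corresponding line defects for any $\fg$. In general type,
polynomial $R$-matrices for modules in category $\mathcal O$ were constructed in \cite{HZ,Z1},
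and the unitriangular factors of the $R$-matrix were extended to shifted Yangians in \cite{Z2}.
The classification of $2\times2$ monodromy matrices with a highest vector goes back to
Tarasov \cite{T}.

We ask whether \eqref{rtt} has any other invertible solutions. Let $G\subset GL(V)$ be the
connected group with Lie algebra $\pi(\fg)$. Let $\widetilde G\supset G$ be the group of all $g$
such that $g\otimes g$ commutes with $R(z)$. Relation \eqref{rtt} is preserved under
multiplication by scalar series, and by elements of $\widetilde G$ on either side.

Let $\Bbbk\supset\BC$ be a field. We call a Lax matrix over a nonzero $\Bbbk$-algebra $\CB$
\emph{central} if the centralizer of its coefficients in $\CB$ is $\Bbbk$. This holds, with
$\Bbbk=\BC$, when the coefficients act irreducibly on a vector space (Dixmier's form of Schur's
lemma). It also holds when they generate a prime algebra, after the nonzero central elements
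are inverted.

For each antidominant coweight $\mu$, Subsection~\ref{ss:Tmu} provides a Lax matrix $T_\mu(z)$
over $Y_\mu$. We write $\sh(z)$ for its diagonal entry at the lowest weight vector of $V$.

\begin{Thm}\label{main1}
Every invertible central Lax matrix has the form
\[
 T(z)=c(z)\,g\,\psi(T_\mu(z))\,g',
\]
where $\mu$ is antidominant, $\psi\colon Y_\mu\otimes\Bbbk\to\CB$ is a homomorphism,
$c(z)\in\Bbbk((z^{-1}))^\times$, $g\in G(\Bbbk)$ and $g'\in\widetilde G(\Bbbk)$.
The coweight $\mu$ and the ideal $\ker\psi$ are determined by $T(z)$. Conversely, every matrix of
this form is an invertible Lax matrix. It is polynomial in $z$ if and only if
$c(z)\psi(\sh(z))$ is.
\end{Thm}

A divisor $D$ determines an algebra $\CA_D$ of difference operators and a polynomial Lax matrix
$\sT_D(z)$ over it; see Subsections~\ref{ss:Y} and~\ref{ss:reg}. For a division algebra $\BD$,
we write $\BD(z)\subset\BD((z^{-1}))$ for the division ring of fractions of $\BD[z]$.

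\begin{Thm}\label{main2}
Let $T(z)\in\End V\otimes\BD(z)$ be an invertible Lax matrix whose coefficients generate the
division algebra $\BD$, and let $\Bbbk$ be the centre of $\BD$. There is a unique divisor $D$
over $\Bbbk$ for which some $\Bbbk$-algebra embedding $\BD\hookrightarrow\Frac\CA_D$ sends
\[
 T(z)\longmapsto c(z)\,g\,\sT_D(z)\,g',\qquad
 c(z)\in\Bbbk(z)^\times,\quad g\in G(\Bbbk),\quad g'\in\widetilde G(\Bbbk).
\]
This applies to every invertible polynomial Lax matrix over a domain: its coefficients generate
an Ore domain, and one takes for $\BD$ its division ring of fractions.
\end{Thm}

\begin{Rem}
The hypotheses cannot be dropped. The projector onto the lowest weight line is a non-invertible
Lax matrix. A direct sum of Lax matrices with different $\mu$ is not central. The matrix $R(z)$,
normalized to be polynomial, is a Lax matrix whose coefficients do not generate a domain.
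\end{Rem}

The main step is Theorem~\ref{normal}. We show that the leading coefficients of the successive
Schur complements of $T(z)$ are Casimirs. This yields two filtrations of $V$, and \eqref{rtt}
forces them to come from a coweight of $\fg$.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{s:pre} collects the known results that we use and two lemmas on Gauss
decompositions.
\item Section~\ref{s:inf} determines the behaviour of a Lax matrix at $z=\infty$.
\item Section~\ref{s:shift} treats the Lax matrices with a prescribed Gauss decomposition and
proves Theorem~\ref{main1}. For vector representations, one may quote \cite{FPT,FT} in place of
its first three subsections.
\item Section~\ref{s:rat} proves Theorem~\ref{main2} by separation of variables.
\item Section~\ref{s:further} records what remains open.
\end{itemize}

\section{Yangians and Gauss decompositions}\label{s:pre}

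\subsection{Shifted Yangians and the homomorphisms $\Psi_D$}\label{ss:Y}
Let $\fh\subset\fg$ be a Cartan subalgebra, $\alpha_1,\dots,\alpha_r$ the simple roots, and
$Q\supset Q_+$ the root lattice and its positive cone. Put $d_{ij}=(\alpha_i,\alpha_j)/2$,
$d_i=d_{ii}$ and $a_{ij}=2d_{ij}/d_i$. For a coweight $\mu$, put
$\mu_i=\langle\mu,\alpha_i\rangle$. The algebra $Y_\mu$ is generated by the coefficients of
\[
 x_i^\pm(z)=\sum_{n\ge0}x^\pm_{i,n}z^{-n-1},\qquad
 \xi_i(z)=\sum_p\xi_{i,p}z^{-p-1}=z^{\mu_i}+\text{lower terms},
\]
subject to the Serre relations and
\begin{gather}
 [\xi_{i,p},\xi_{j,q}]=0,\qquad [x^+_{i,m},x^-_{j,n}]=\delta_{ij}\xi_{i,m+n},\label{xx1}\\
 [\xi_{i,p+1},x^\pm_{j,n}]-[\xi_{i,p},x^\pm_{j,n+1}]
   =\pm d_{ij}(\xi_{i,p}x^\pm_{j,n}+x^\pm_{j,n}\xi_{i,p}),\notag\\
 [x^\pm_{i,m+1},x^\pm_{j,n}]-[x^\pm_{i,m},x^\pm_{j,n+1}]
   =\pm d_{ij}(x^\pm_{i,m}x^\pm_{j,n}+x^\pm_{j,n}x^\pm_{i,m}).\label{xx2}
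\end{gather}
It has an anti-automorphism that fixes $\xi_i(z)$ and exchanges $x_i^+(z)$ with $x_i^-(z)$.
The following facts are collected in \cite[\S2]{HZ} and \cite[\S2]{Z1}.

The PBW theorem \cite{FKPRW} gives $Y_\mu\cong Y^-\otimes Y^0_\mu\otimes Y^+$ as vector spaces.
Here $Y^0_\mu$ is the polynomial algebra on the non-leading coefficients of the $\xi_i(z)$.
The algebra $Y^\pm$ generated by the $x^\pm_{i,n}$ is independent of $\mu$. It has a basis of
ordered monomials in elements $x^\pm_{\beta,n}$, with $\beta$ a positive root and $n\ge0$.
Each of these is an iterated commutator of one $x^\pm_{i,n}$ with several $x^\pm_{j,0}$.

Let $\sigma$ be the operator $x^\pm_{i,n}\mapsto x^\pm_{i,n+1}$. It equals $\pm\ad t$ for some
$t\in Y^0_\mu$, so it makes sense in every homomorphic image of $Y_\mu$. For a family of series
$f_j$, write $f_{j|i}(z)=\prod_{p=1}^{-a_{ji}}f_j(z-d_{ij}-pd_j)$. The equations
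\begin{equation}\label{Adef}
 z^{-\mu_i}\xi_i(z)=\frac{\prod_{j\ne i}A_{j|i}(z)}{A_i(z)A_i(z-d_i)}
\end{equation}
have a unique solution $A_i(z)\in1+z^{-1}Y^0_\mu[[z^{-1}]]$, and \cite{GKLO}
\begin{equation}\label{Ax}
 A_i(z)^{\mp1}x^\pm_{j,n}A_i(z)^{\pm1}=\frac{z-\sigma+d_i\delta_{ij}}{z-\sigma}\,x^\pm_{j,n}.
\end{equation}
Relations \eqref{xx2} and \eqref{Ax} give
\begin{equation}\label{rank1}
\begin{gathered}
 {}[x^+_{i,0},x_i^+(z)]=-d_ix_i^+(z)^2,\qquad [x^+_{i,0},A_i(z)]=d_iA_i(z)x_i^+(z),\\
 x_i^+(z)A_i(z-d_i)=A_i(z-d_i)x_i^+(z-d_i).
\end{gathered}
\end{equation}

A \emph{divisor} $D$ over $\Bbbk$ consists of an antidominant coweight $\mu$ and monic
polynomials $Z_i\in\Bbbk[z]$ such that $\deg Z_i=\mu_i+\sum_ja_ja_{ji}$ with $a_j\in\BZ_{\ge0}$.
It has coefficient $-\mu$ at $\infty$, and each root of $Z_i$ carries the $i$-th fundamental
coweight. Let $\CA_D$ be the $\Bbbk$-algebra of difference operators generated by variables
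$w_{i,k}$ ($1\le k\le a_i$), the inverses of $w_{i,k}-w_{i,l}+md_i$ ($k\ne l$, $m\in\BZ$), and
the shifts $u_{i,k}^{\pm1}\colon w_{i,k}\mapsto w_{i,k}\pm d_i$. It is an Ore domain.
Put $W_i(z)=\prod_k(z-w_{i,k})$ and orient the Dynkin diagram. By \cite{GKLO,BFN,NW}, in the
form of \cite[Appendix B.1]{FT}, there is a homomorphism
$\Psi_D\colon Y_\mu\otimes\Bbbk\to\CA_D$ with
\begin{equation}\label{gklo}
\begin{gathered}
 \xi_i(z)\mapsto\frac{Z_i(z)\prod_{j\ne i}W_{j|i}(z)}{W_i(z)W_i(z-d_i)},\qquad
 x_i^+(z)\mapsto\frac1{d_i}\sum_k
   \frac{\prod_{j\to i}W_{j|i}(w_{i,k})}{(z-w_{i,k})W_i'(w_{i,k})}\,u_{i,k}^{-1},\\
 x_i^-(z)\mapsto-\sum_k\frac{Z_i(w_{i,k}+d_i)\prod_{j\leftarrow i}W_{j|i}(w_{i,k}+d_i)}
   {(z-w_{i,k}-d_i)W_i'(w_{i,k})}\,u_{i,k}.
\end{gathered}
\end{equation}
By \eqref{Adef}, $\Psi_D(A_i(z))$ is $W_i(z)$ times a scalar series.

\subsection{The unshifted $R$-matrix}\label{ss:R}
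Let $Y=Y_0\supset U(\fg)$. Its centre is trivial, see \cite{W}. Its coproduct satisfies
\cite[Lemma 2.5]{HZ}
\begin{equation}\label{cop}
 \Delta(x^+_{i,n})\in x^+_{i,n}\otimes1+\sum_{\beta\in Q_+}Y_{-\beta}\otimes Y_{\beta+\alpha_i},
 \qquad
 \Delta(x^-_{i,n})\in1\otimes x^-_{i,n}+\sum_{\beta\in Q_+}Y_{-\beta-\alpha_i}\otimes Y_\beta,
\end{equation}
where the subscripts denote weight spaces. Let $\tau_z\colon Y\to Y[z]$ be the shift of the
spectral parameter, so that $\tau_z(x^\pm_{i,n})=(z+\sigma)^nx^\pm_{i,0}$. Let
$\Omega=\sum x_a\otimes x^a$ be the Casimir tensor.

Drinfeld's universal $R$-matrix $\CR(z)$ solves the Yang--Baxter equation and satisfies
\cite{D1,GTLW}
\begin{gather}
 \CR(z)\,(\tau_z\otimes1)\Delta(y)=(\tau_z\otimes1)\Delta^{\rm op}(y)\,\CR(z),\label{int}\\
 \log\CR(z)=\Omega z^{-1}+\sum_a\big(J(x_a)\otimes x^a-x_a\otimes J(x^a)\big)z^{-2}+O(z^{-3}).
 \label{jet}
\end{gather}
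Here $J\colon\fg\to Y$ is a linear map such that $\fg$ and $J(\fg)$ generate $Y$.
We set $R=(\pi\otimes\pi)\CR$.

By \cite{GTLW}, $\CR=\CR^+\CR^0\CR^-$. The factor $\CR^0$ has coefficients in
$Y^0_0\otimes Y^0_0$. The factors $\CR^\pm$ have coefficients in
$\bigoplus_{\beta\in Q_+}Y^\pm_{\pm\beta}\otimes Y^\mp_{\mp\beta}$, with component $1$ at
$\beta=0$. Moreover, $\CR^-$ conjugates $\Delta$ to the deformed Drinfeld coproduct, and $\CR^0$
conjugates the latter to its opposite. In components, with $\CR_i^\pm$ the term at
$\beta=\alpha_i$, these statements give
\begin{gather}
 \CR^\pm_i(z)=(z+\sigma_1-\sigma_2)^{-1}\,x^\pm_{i,0}\otimes x^\mp_{i,0},\label{simple}\\
 \Ad\CR^0(x^\pm_{i,n}\otimes1)=x^\pm_{i,n}\otimes\xi_i(z+\sigma_1)^{\pm1},\qquad
 \Ad\CR^0(1\otimes x^\pm_{i,n})=\xi_i(\sigma_2-z)^{\mp1}\otimes x^\pm_{i,n}.\label{abel}
\end{gather}
Here $\sigma_k$ acts on the $k$-th tensor factor, and all series are expanded in $z^{-1}$.

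The Lie algebra $\fg$ acts faithfully on $V$, and we identify it with $\pi(\fg)$. Let $v_-$ be a
lowest weight vector of $V$, of weight $\lambda_-$, and let $v^*$ be the dual functional. Then
$V=Y^+v_-$ and $V^*=v^*Y^-$. By \cite{D2}, there are $b_{i,l}\in\BC$ such that
\begin{equation}\label{low}
 \xi_i(z)v_-=\prod_l\frac{z-b_{i,l}-d_i}{z-b_{i,l}}\,v_-.
\end{equation}
For a coweight $\mu$, we let $z^\mu$ act on the weight space $V_\lambda$ by
$z^{\langle\mu,\lambda-\lambda_-\rangle}$.

\subsection{Gauss decompositions}
In two variables we use series $\sum_{n\le n_0}f_n$, where
$f_n\in\CB\otimes\BC[z^{\pm1},w^{\pm1},(z-w)^{-1}]$ is homogeneous of degree $n$. A power series
in $z^{-1},w^{-1},(z-w)^{-1}$, multiplied by a polynomial in $z,w$, has two further expansions.
One lies in $\CB((w^{-1}))((z^{-1}))$, and we refer to it as $z\gg w$. The other lies in
$\CB((s^{-1}))((w^{-1}))$, where $z=w+s$. Both preserve total degree and hence are injective.

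In one or two variables, $\CN$ denotes the group of matrices that differ from $1$ by terms of
negative degree. It is normalized by constant invertible matrices.

Let $\theta$ be a diagonalizable operator with real eigenvalues. The \emph{$\theta$-degrees} of a
matrix are the eigenvalues of $\ad\theta$ that occur in it. A \emph{Gauss decomposition} for
$\theta$ is a factorization $FHE$ in which $F-1$ has negative $\theta$-degrees, $H$ is invertible
of $\theta$-degree zero, and $E-1$ has positive $\theta$-degrees. It is unique if it exists.
Every element of $\CN$ has one. Its factors lie in $\CN$, and also in any closed
$\theta$-graded subring containing that element.

\begin{Lem}\label{gauss}
(a) Let $t$ be diagonal in an eigenbasis of $\theta$, with entries that are Laurent monomials in
the variables. Suppose that the degree of an entry is a nondecreasing function of the eigenvalue
of $\theta$. Then $\CN t\CN$ consists of the matrices with a Gauss decomposition
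$F\cdot\bar Ht\cdot E$, where $F,\bar H,E\in\CN$.

(b) Let $\theta,\theta'$ have integer eigenvalues, and let
$\mathsf a z^\theta=z^{\theta'}\mathsf b$ for matrices $\mathsf a,\mathsf b$ over
$\CB[[z^{-1}]]$. Consider blocks from the $n$-eigenspace of $\theta$ to the $n'$-eigenspace of
$\theta'$. The block of $\mathsf a(\infty)$ vanishes if $n'<n$, the block of $\mathsf b(\infty)$
vanishes if $n'>n$, and the two blocks agree if $n'=n$.
\end{Lem}

\begin{proof}
(a) Given $ktk'$ with $k,k'\in\CN$, decompose $k=F'H'E'$. Then $t^{-1}E't\in\CN$, so we may
decompose $t^{-1}E'tk'=F''H''E$. Both $tF''t^{-1}$ and $tH''t^{-1}$ lie in $\CN$, which gives the
required form. (b) The blocks satisfy $\mathsf a_{n'n}=z^{n'-n}\mathsf b_{n'n}$.
\end{proof}

From now on, a subscript $1$ carries the argument $z$ and a subscript $2$ the argument $w$.

\begin{Lem}\label{split}
Let $T=FHE$ be a Gauss decomposition for $\theta$ with $F,E\in\CN$. Suppose that
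$R'T_1T_2=T_2T_1R''$ with $R',R''\in\CN$. Let $R'F_1=\sL\sM\sU$ and $E_1R''=\sL'\sM'\sU'$ be the
Gauss decompositions for $\theta_1=\theta\otimes1$. Then
\begin{equation}\label{three}
 \sL T_2H_1=T_2F_1H_1\sL',\qquad \sM H_1T_2=T_2H_1\sM',\qquad \sU H_1E_1T_2=H_1T_2\sU'.
\end{equation}
\end{Lem}

\begin{proof}
The two sides of the relation have the Gauss decompositions
\[
 \sL\cdot(\sM H_1T_2)\cdot(T_2^{-1}H_1^{-1}\sU H_1E_1T_2)
 \quad\text{and}\quad
 (T_2F_1H_1\sL'H_1^{-1}T_2^{-1})\cdot(T_2H_1\sM')\cdot\sU'
\]
for $\theta_1$. Compare the factors.
\end{proof}

\section{Lax matrices at infinity}\label{s:inf}

In this section $V$ and $\fg$ are extended to $\Bbbk$.

\begin{Thm}\label{normal}
Let $T(z)$ be an invertible central Lax matrix. There are an antidominant coweight $\mu$, an
integer $m$, and elements $g\in G(\Bbbk)$, $g'\in\widetilde G(\Bbbk)$ such that
\[
 T^\circ(z):=z^{-m}g^{-1}T(z)g'^{-1}\in\CN z^\mu\CN.
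\]
\end{Thm}

\subsection{Schur complements}

\begin{Lem}\label{smith}
We have $T\in g\,\CN z^\theta\CN g'$ for some $g,g'\in GL(V)$ and some diagonal integer
matrix $\theta$.
\end{Lem}

\begin{proof}
Suppose that
\[
 T=gk\,\mathrm{diag}(z^{n_1},\dots,z^{n_j},S(z))\,k'g',\qquad k,k'\in\CN,
\]
with a square block $S$ of positive size. This holds for $j=0$. Since $T$ is invertible,
$S=S_0z^n+O(z^{n-1})$ with $S_0\ne0$.

Let $\varphi$ consist of the rows of $(gk)^{-1}$, and $v$ of the columns of $(k'g')^{-1}$, that
correspond to $S$. Then $\varphi T$ and $Tv$ are $O(z^n)$. The matrices $\varphi(\infty)$ and
$v(\infty)$ have entries in $\Bbbk$. Both $\varphi Tv(\infty)$ and $\varphi(\infty)Tv$ have
leading term $S_0z^n$. Relation \eqref{rtt} gives
\[
 (\varphi T)_1\,T_2\,R^{-1}v_1=\varphi_1R^{-1}\,T_2\,(Tv)_1.
\]
Expand for $z\gg w$, where $R=1+O(z^{-1})$. The coefficient of $z^n$ reads
$(S_0)_1T_2=T_2(S_0)_1$. Since $T$ is central, $S_0$ has entries in $\Bbbk$.

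After changing $g,g'$, we may assume that the first row and the first column of $S_0$ are
$(1,0,\dots,0)$. Then $S_{11}=z^n(1+O(z^{-1}))$. Row and column operations by elements of $\CN$
turn $S$ into $\mathrm{diag}(z^n,S')$. This increases $j$, and the lemma follows by induction.
\end{proof}

\subsection{The two filtrations}

\begin{Lem}\label{tri}
For any $g,g',\theta$ as in Lemma~\ref{smith}, put
\[
 R'=(g\otimes g)^{-1}R(g\otimes g),\qquad R''=(g'\otimes g')R(g'\otimes g')^{-1},\qquad
 \Theta=\theta_1+\theta_2.
\]
Then $R'$ has nonnegative $\Theta$-degrees, $R''$ has nonpositive $\Theta$-degrees, and their
parts of $\Theta$-degree zero agree.
\end{Lem}

\begin{proof}
Replace $T$ by $g^{-1}Tg'^{-1}$, so that $R'T_1T_2=T_2T_1R''$. By Lemma~\ref{gauss}(a), $T=FHE$
with $H=\bar Hz^\theta$ and $F,\bar H,E\in\CN$. The last identity in \eqref{three} gives
\[
 T_1T_2=(F_1\sU^{-1}\bar H_1F_2\bar H_2)\cdot z^{\theta_1}w^{\theta_2}\cdot(E_2\sU')
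 \in\CN z^{\theta_1}w^{\theta_2}\CN.
\]
Hence $T_1T_2$ has a Gauss decomposition
$F_{12}\cdot\bar H_{12}z^{\theta_1}w^{\theta_2}\cdot E_{12}$ for $\Theta$, with
$F_{12},\bar H_{12},E_{12}\in\CN$.

These factors do not involve $(z-w)^{-1}$. Indeed, $E_1F_2$ has a Gauss decomposition $F'H'E'$
for $\Theta$ over $\CB[[z^{-1},w^{-1}]]$. By uniqueness, the Gauss factors of $T_1T_2$ are
\[
 F_1H_1F'H_1^{-1},\qquad H_1H'H_2,\qquad H_2^{-1}E'H_2E_2.
\]
After substituting $z=w+s$, the matrices $F_{12},\bar H_{12},E_{12}$ therefore become
$1+O(w^{-1})$ over $\CB[s]$. Thus $T_1T_2=kw^\Theta k'$ with $k,k'=1+O(w^{-1})$. Exchanging the
tensor factors and the variables, we get $T_2T_1=\tilde kw^\Theta\tilde k'$ in the same way.
Consequently
\[
 \big(\tilde k^{-1}R'(s)k\big)\,w^\Theta=w^\Theta\,\big(\tilde k'R''(s)k'^{-1}\big).
\]
Now apply Lemma~\ref{gauss}(b) over $\CB((s^{-1}))$.
\end{proof}

\begin{Lem}\label{cochar}
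Let $\theta\in\End V$ be diagonalizable with integer eigenvalues, and suppose that $R$ has
nonnegative $(\theta_1+\theta_2)$-degrees. Then $u\theta u^{-1}\in\fg+\Bbbk$ for some $u$ such
that $u-1$ has positive $\theta$-degrees.
\end{Lem}

\begin{proof}
Let $\CE_n\subset\End V$ be the space of operators of $\theta$-degrees $\ge n$. By \eqref{jet},
$\Omega\in\sum_n\CE_n\otimes\CE_{-n}$. Using a basis of $\End V$ adapted both to $\fg$ and to
this filtration, we can write $\Omega=\sum x_a\otimes x^a$ with $x_a\in\fg\cap\CE_{n_a}$ and
$x^a\in\fg\cap\CE_{-n_a}$.

Let $\mathrm{pr}\colon\End V\to\fg$ be the orthogonal projection for the trace form. It is
$\fg$-equivariant and proportional to $y\mapsto\sum\mathrm{tr}(yx^a)x_a$. Since the trace
vanishes on $\CE_1$, it preserves every $\CE_n$. Put $\nu=\mathrm{pr}(\theta)$. For
$x\in\fg\cap\CE_n$ we have $[\theta,x]-nx\in\CE_{n+1}$. Applying $\mathrm{pr}$ gives
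$[\nu,x]-nx\in\CE_{n+1}$, so $[\theta-\nu,x]\in\CE_{n+1}$.

It follows that the Casimir operator $\sum\ad x_a\ad x^a$, which preserves every $\CE_n$, sends
$\theta-\nu$ into $\CE_1$. The projection of $\End V$ onto $\End_\fg V$ is a polynomial in this
operator with constant term $1$. So the projection $\delta$ of $\theta-\nu$ satisfies
$\nu+\delta\in\theta+\CE_1$. As $\ad\theta$ is invertible on $\CE_1$, every element of
$\theta+\CE_1$ is conjugate to $\theta$ under $1+\CE_1$. Hence $\nu+\delta=u\theta u^{-1}$ with
$u\in1+\CE_1$.

It remains to show that $\delta$ is scalar. On $\fg$ we have $\ad\nu=\ad(\nu+\delta)$, which is
diagonalizable with integer eigenvalues. So the commuting operators $\nu$ and $\delta$ are
diagonalizable on $V$ with rational eigenvalues. The operator $\nu+\delta$ defines the same
filtration as $\theta$, and $R$ commutes with $\nu_1+\nu_2$. Thus $R$ has nonnegative
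$(\delta_1+\delta_2)$-degrees.

Let $n<0$, and let $J_n(x)$ be the part of $\pi(J(x))$ of $\delta$-degree $n$. By \eqref{jet},
the part of bidegree $(n,0)$ in the coefficient of $z^{-2}$ in $\log R$ is
$\sum J_n(x_a)\otimes x^a$. Hence $J_n=0$. The eigenspace of $\delta$ with the largest eigenvalue
is therefore stable under $\fg$ and $J(\fg)$. Since $\pi(Y)=\End V$, it is all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
Take $g,g',\theta$ from Lemma~\ref{smith}. If $u-1$ has positive $\theta$-degrees, then
$uz^\theta\in z^\theta\CN$, so $g$ may be replaced by $gu$. Likewise, $g'$ may be replaced by
$u'g'$ if $u'-1$ has negative $\theta$-degrees. By Lemmas~\ref{tri} and~\ref{cochar}, we can
thus arrange that $g\theta g^{-1}$ and $-g'^{-1}\theta g'$ both lie in $\fg+\Bbbk$.

For this choice $R'$ and $R''$ have $\Theta$-degree zero. Lemma~\ref{tri} then gives $R'=R''$,
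that is, $gg'\in\widetilde G(\Bbbk)$. The $\fg$-component of $g\theta g^{-1}$ is the derivative
of a $\Bbbk$-cocharacter of the split adjoint group. So it equals $\gamma\mu\gamma^{-1}$ for some
$\gamma\in G(\Bbbk)$ and some antidominant coweight $\mu$. Therefore
$gz^\theta g'=z^m\gamma z^\mu(\gamma^{-1}gg')$ for an integer $m$.
\end{proof}

\subsection{Uniqueness}\label{ss:uniq}
For antidominant $\mu$, choose a real element $\ell\in\fh$ close to $-\mu$ that is positive on
the simple roots and injective on $Q$. Lemma~\ref{gauss}(a) applies to $\theta=-\ell$ and
$t=z^\mu$. So Lax matrices in $\CN z^\mu\CN$ over $\CB$ correspond to homomorphisms
$X^\rtt_\mu\to\CB$. Here $X^\rtt_\mu$ is generated by the coefficients of matrices
$F,\bar H,E\in\CN$ of Gauss type, subject to \eqref{rtt} for $T=F\bar Hz^\mu E$.

For vector representations, this is the RTT algebra of \cite{FPT,FT}, up to normalization.
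It is also generated by the coefficients of $T$, because the pivots of the Gauss decomposition
have leading coefficient $1$.

\begin{Prop}\label{uniq}
In Theorem~\ref{normal}, the pair $(\mu,m)$ is determined by $T$. So is the kernel of the
homomorphism $X^\rtt_\mu\otimes\Bbbk\to\CB$ defined by $T^\circ$.
\end{Prop}

\begin{proof}
Mark a second choice by tildes, and write $z^mz^\mu=z^\theta$. Put $p=\tilde g^{-1}g$ and
$p'=\tilde g'g'^{-1}$. By Lemma~\ref{gauss}(b), applied in both directions, $p\theta p^{-1}$ and
$\tilde\theta$ define the same decreasing filtration of $V$. Their difference lies in
$(\fg+\Bbbk)\cap\CE_1=\fg\cap\CE_1$, where $\CE_1$ refers to this filtration. So they are
conjugate under $\exp(\fg\cap\CE_1)$. Hence $\mu=\tilde\mu$ and $m=\tilde m$, and
$\tilde T^\circ=pT^\circ p'^{-1}$.

Let $P^\pm\subset G$ be the parabolic subgroups of nonnegative and nonpositive $\theta$-degrees,
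and let $L$ be their common Levi factor. By Lemma~\ref{gauss}(b), $p\in P^+$, while $p'$ has
nonpositive degrees and the same degree-zero part $l\in L$. The logarithm of $l^{-1}p'$ has
negative degrees and normalizes $\fg$. It thus lies in $\fg+\End_\fg V$, and hence in $\fg$.
So $(p,p')$ lies in the connected group $\Gamma=P^+\times_LP^-$.

The group $\Gamma$ acts rationally on $X^\rtt_\mu\otimes\Bbbk$ by $T\mapsto pTp'^{-1}$. It
suffices to show that its Lie algebra acts by inner derivations, since then $\Gamma$ preserves
every two-sided ideal. Write $\Omega=\Omega_<+\Omega_0+\Omega_>$ according to the
$\theta_1$-degree. Apply \eqref{three} to the Gauss decomposition of $T$ for $\theta$, and expand
for $z\gg w$. With a superscript $(1)$ denoting the coefficient of $z^{-1}$, the first subleading
terms are
\[
 [F^{(1)}_1,T_2]=-\Omega_<T_2,\qquad [\bar H^{(1)}_1,T_2]=[T_2,\Omega_0],\qquad
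 [E^{(1)}_1,T_2]=T_2\Omega_>.
\]
Taking entries in the first factor realizes the whole Lie algebra of $\Gamma$ by inner
derivations.
\end{proof}

\section{The shifted story in all types}\label{s:shift}

\subsection{The matrices $T_\mu(z)$ as normalized limits}\label{ss:Tmu}
Put $\sh(z)=\prod_{i,l}A_i(z+b_{i,l})$. Let $F=(\pi\otimes1)\CR^+$ and $E=(\pi\otimes1)\CR^-$.
Their coefficients lie in $Y^-$ and $Y^+$, so they make sense over every $Y_\mu$.

\begin{Prop}\label{exist}
Let $\mu$ be antidominant. There is a unique matrix $\Xi(z)$ over $Y^0_\mu((z^{-1}))$ with
\begin{equation}\label{Xi}
 \Xi v_-=v_-,\qquad \Xi\,\pi(x^+_{i,n})=\big(\xi_i(z+\sigma)\pi(x^+_{i,n})\big)\,\Xi.
\end{equation}
The matrix $T_\mu(z):=F\cdot\sh\,\Xi\cdot E$ is a Lax matrix in $\CN z^\mu\CN$.
\end{Prop}

\begin{proof}
Since $V=Y^+v_-$, the conditions \eqref{Xi} determine $\Xi$ and force it to lie in $\CN z^\mu$.

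First let $\mu=0$. By \eqref{Ax}, \eqref{abel} and \eqref{low}, the series $\sh$ and
$v^*(\pi\otimes1)(\CR^0)v_-$ induce the same conjugation on $Y$. So their ratio is a scalar
series. By \eqref{abel}, $T_0$ exists and is a scalar multiple of the Lax matrix
$(\pi\otimes1)\CR$.

For general $\mu$ we adapt the limit argument of \cite{FPT,FT}. For $b\in\BC^\times$, the
defining relations give a homomorphism $\iota_b\colon Y\to Y_\mu$ with
\[
 x^+_{i,n}\mapsto x^+_{i,n},\qquad x^-_{i,n}\mapsto(\sigma-b)^{-\mu_i}x^-_{i,n},\qquad
 \xi_i(z)\mapsto(z-b)^{-\mu_i}\xi_i(z).
\]
It multiplies $\sh$ by a scalar series. With $\Xi_0$ the matrix for $\mu=0$, it follows that
\[
 T_{\mu,b}=\big((-b)^\mu\iota_b(F)(-b)^{-\mu}\big)\cdot\sh\cdot
 \big((-b)^\mu\iota_b(\Xi_0)\big)\cdot E
\]
is a Lax matrix. The first bracket is $F$ with each $x^-_{i,n}$ replaced by
$(1-\sigma/b)^{-\mu_i}x^-_{i,n}$. The second bracket satisfies \eqref{Xi} with $\xi_i(z)$
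replaced by $(1-z/b)^{-\mu_i}\xi_i(z)$. Both are therefore polynomials in $b^{-1}$. Setting
$b^{-1}=0$ produces $\Xi$ and shows that $T_\mu$ satisfies \eqref{rtt}.
\end{proof}

\subsection{Regularity}\label{ss:reg}

\begin{Prop}\label{reg}
Let $\psi\colon Y_\mu\otimes\Bbbk\to\CB$ be a homomorphism and let $c\in\Bbbk((z^{-1}))$. If
$c\,\psi(\sh)$ is polynomial in $z$, then so is $c\,\psi(T_\mu)$.
\end{Prop}

\begin{proof}
Using $\psi\circ\iota_b$ and then setting $b^{-1}=0$, we reduce to $\mu=0$. Put
$\sT=c\,\psi(T_0)$. By \eqref{int}, $\sT\rho(y)=\rho'(y)\sT$, where
$\rho=(\pi\tau_z\otimes\psi)\Delta$ and $\rho'=(\pi\tau_z\otimes\psi)\Delta^{\rm op}$ are
polynomial in $z$. The height of an element of $V_\lambda$ or $(V_\lambda)^*$ will mean the
height of $\lambda-\lambda_-$.

By \eqref{cop}, $v^*\rho'(x^+_{i,n})=\psi(x^+_{i,n})v^*$. Also, $\rho(x^+_{i,n})v$ equals
$\pi\tau_z(x^+_{i,n})v$ plus vectors of height at most that of $v$. The elements
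$\tau_z(x^+_{i,n})$ and $x^+_{i,n}$, $n\ge0$, span the same $\BC[z]$-module. Since $V=Y^+v_-$,
induction on height shows that the row $v^*\sT$ is polynomial.

For a functional $\varphi$, the row $\varphi\rho'(x^-_{i,n})$ equals
$\varphi\,\pi\tau_z(x^-_{i,n})$ plus functionals of height at most that of $\varphi$. Since
$V^*=v^*Y^-$, a second induction shows that every row of $\sT$ is polynomial.
\end{proof}

We define $\sT_D(z)$ as the scalar multiple of $\Psi_D(T_\mu(z))$ for which
$v^*\sT_D(z)v_-=\prod_{i,l}W_i(z+b_{i,l})$. It is polynomial by Proposition~\ref{reg}. For vector
representations these are the matrices of \cite{FPT,FT}, up to normalization of the variables.

\subsection{The RTT realization}
Let $\bar c(z)=1+\sum_{n\ge1}c_nz^{-n}$, where the $c_n$ are indeterminates.

\begin{Thm}\label{pres}
The assignment $T\mapsto\bar c\,T_\mu$ defines an isomorphism
$\phi\colon X^\rtt_\mu\to Y_\mu\otimes\BC[c_1,c_2,\dots]$.
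\end{Thm}

The case $\mu=0$ is in \cite{D1,W}. The case of vector representations is in \cite{FPT,FT}.

\begin{proof}
Write $X=X^\rtt_\mu$, and let $T=FHE$ with $H=\bar Hz^\mu$ be its generating matrix. Let
$X^-,X^0,X^+$ be the subalgebras generated by the coefficients of $F,\bar H,E$. Filter each of
them by giving degree $n$ to the coefficients of $z^{-n}$, and denote the filtration pieces by a
subscript $(n)$. By the PBW theorem, it suffices to prove two things: $\phi$ maps these three
algebras bijectively onto $Y^-$, $Y^0_\mu[c_1,c_2,\dots]$ and $Y^+$; and $X=X^-X^0X^+$.

\smallskip
\emph{Step 1: components of the RTT relation.}
Order $Q$ by $\ell$, so that $F-1$ has positive weights and $E-1$ has negative weights. A matrix
on $V\otimes V$ has first, second and total weights. Apply Lemma~\ref{split} with
$R'=R''=R=R^+R^0R^-$.

The matrices $(R^0)^{-1}\sM$ and $\sU$ are Gauss factors of $R^-F_1$, whose second weights lie in
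$Q_+$. The matrices $\sL'$, $\sM'(R^0)^{-1}$ and $R^0\sU'(R^0R^-)^{-1}$ are the Gauss factors of
$E_1R^+$, whose second and total weights are nonpositive. Taking the weight-zero part is
multiplicative on matrices with weights of one sign. Hence:
\begin{itemize}
\item $\sM-R^0$ and $\sU-1$ have second weights in $Q_+\setminus\{0\}$;
\item $\sM'-R^0$ and $\sL'-1$ have negative second weights;
\item $\sU'-R^-$ has negative total weights.
\end{itemize}
Compare the Gauss factors, for the second weight, in the middle identity of \eqref{three}. This
gives
\begin{equation}\label{HH}
 H_1F_2H_1^{-1}=\sM^{-1}F_2R^0,\qquad R^0H_1H_2=H_2H_1R^0,\qquad
 H_1^{-1}E_2H_1=R^0E_2\sM'^{-1}.
\end{equation}
The last identity of \eqref{three} reads
\begin{equation}\label{EF}
 (H_1^{-1}\sU H_1)E_1F_2=F_2(H_2\sS H_2^{-1}),\qquad \sS:=E_2\sU'E_2^{-1}.
\end{equation}
So $H_2\sS H_2^{-1}-E_1$ has positive second weights. Similarly, the first identity of
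\eqref{three} shows that $F_2^{-1}\sL F_2$ has nonpositive second weights.

\smallskip
\emph{Step 2: the algebras $X^\pm$.}
Say that a series over $X^+$ has \emph{order $k$} if, for all $n$, its part of degree $-n$ has
coefficients in $X^+_{(n-k)}$. Orders add under multiplication. The matrices $E_1,E_2$ have
order $0$, and $R-1$ has order $1$.

Modulo order $1$ we have $\sU'\equiv E_1$, so $\sS\equiv E_2E_1E_2^{-1}$. The left side has
nonnegative second weights. The right side is $E_1$ plus terms of negative second weight. Hence
$E_2E_1\equiv E_1E_2$, and $\gr X^+$ is commutative.

Let $[\,\cdot\,]_0$ denote the part of first weight zero. Modulo order $2$ we have
$\sM'\equiv1+[E_1\Omega E_1^{-1}]_0/(z-w)$. So \eqref{HH} gives
\[
 H_1^{-1}E_2H_1-E_2\equiv\frac{[\Omega]_0E_2-E_2[E_1\Omega E_1^{-1}]_0}{z-w}.
\]
The left side has no pole at $z=w$. Therefore the numerator vanishes at $z=w$ over $\gr X^+$.
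Let $\epsilon$ be the component of weight $-\beta$ in the coefficient of $z^{-n}$ in $E$, taken
in $\gr X^+$ modulo decomposable elements. The linear part of the last condition is
\[
 -h_\beta\otimes\epsilon=[\epsilon,e_\beta]\otimes f_\beta.
\]
Here $h_\beta\in\fh\setminus\{0\}$ is dual to $\beta$, and $e_\beta\otimes f_\beta$ is the
component of $\Omega$ of first weight $\beta$, which is zero unless $\beta$ is a root. So
$\epsilon$ is a multiple of $f_\beta$. Thus $\gr X^+$ is generated by one element of degree $n$
for each positive root and each $n\ge1$.

By \eqref{simple}, $x^+_{i,n}\in\phi(X^+_{(n+1)})$. Since $\gr X^+$ is commutative, also
$x^+_{\beta,n}\in\phi(X^+_{(n+1)})$. The PBW theorem now gives
$\dim\phi(X^+_{(n)})\ge\dim X^+_{(n)}$, so $X^+\cong Y^+$. The same argument, applied to
$F_2^{-1}\sL F_2$ and the first identity of \eqref{HH}, gives $X^-\cong Y^-$. In particular,
$F$ and $E$ are identified with $(\pi\otimes1)\CR^\pm$.

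\smallskip
\emph{Step 3: the algebra $X^0$.}
By \eqref{HH}, $\gr X^0$ is commutative. Fix $i$, and put $R_i^-=(\pi\otimes\pi)\CR_i^-$. The
part of $\sU$ of second weight $\alpha_i$ is the part of $F_1^{-1}R_i^-F_1$ of negative first
weight. It equals $R_i^-$, because $[x^-_{i,n},Y^+]$ has weights in $Q_+$. So the component of
\eqref{EF} of weight $(-\alpha_i,\alpha_i)$ is
\[
 [(E_{-\alpha_i})_1,(F_{\alpha_i})_2]=H_2R_i^-H_2^{-1}-H_1^{-1}R_i^-H_1.
\]
Let $U^\pm=\BC[\sigma]\pi(x^\pm_{i,0})$. Let $K^\pm(z)$ be the restriction of $\Ad H(z)^{\pm1}$
to $U^\pm$. Substituting $z=w+s$, we see that
\begin{equation}\label{pole}
 \big(1\otimes K^+(w)-K^-(w+s)\otimes1\big)R_i^-(s)\quad\text{has no negative powers of }s.
\end{equation}

We claim that $K^\pm(z)=\hat\xi_i(z+\sigma)$ for a series $\hat\xi_i\in X^0((z^{-1}))$. By
\eqref{simple}, every pair of this form solves the linear condition \eqref{pole}. By subtracting
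such pairs, it suffices to show that the top coefficients $(k^+,k^-)$ of any solution are
multiplication by a single element of $X^0$. Expanding in a basis of $X^0$, we may take
$k^\pm\in\operatorname{Hom}_\BC(U^\pm,\End V)$, and we extend them to endomorphisms of $\End V$.
Then $(1\otimes k^+-k^-\otimes1)R_i^-(s)=0$. Replace $s^{-n-1}$ by $y^n/n!$, and put
$v^\pm=e^{\pm y\sigma}\pi(x^\pm_{i,0})$. We obtain
\[
 v^-\otimes k^+v^+=k^-v^-\otimes v^+\qquad\text{over }\BC((y)).
\]
So $v^\pm$ are eigenvectors of $k^\pm$ with a common eigenvalue. This eigenvalue lies in $\BC$,
since $k^\pm$ are complex matrices. The coefficients of $v^\pm$ span $U^\pm$, which proves the
claim.

By construction, $\hat\xi_i=z^{\mu_i}(1+\sum_n\hat\xi_i^{(n)}z^{-n})$ with
$\hat\xi_i^{(n)}\in X^0_{(n)}$. Let $\eta$ be the coefficient of $z^{-n}$ in $\bar H$, taken in
$\gr X^0$ modulo decomposable elements. The claim gives
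$[\eta,\pi(x^\pm_{i,k})]=\pm\hat\xi_i^{(n)}\pi(x^\pm_{i,k})$ for all $i,k$. By Schur's lemma,
$\eta$ takes values in $\fh+\BC$. So $\gr X^0$ is generated by $r+1$ elements in each positive
degree.

On the other hand, $\phi(\hat\xi_i)=\xi_i$ by \eqref{Xi}, and $\phi(v^*\bar Hv_-)=\bar c\,\sh$.
The non-leading coefficients of these $r+1$ series freely generate $Y^0_\mu[c_1,c_2,\dots]$.
Counting dimensions as in Step 2 proves the assertion for $X^0$.

\smallskip
\emph{Step 4: spanning.}
Give $X^+\cong Y^+$ its $Q_+$-grading. In $\sM'$ and $\sS$, the component of total weight
$-\beta$ has coefficients in $X^+_\beta$. By \eqref{HH}, $X^{\le}:=X^-X^0$ is a subalgebra and
$X^+_\beta X^0\subset X^0X^+_\beta$. Solve \eqref{EF} for $E_1F_2$. For a coefficient $e$ of
$E_{-\beta}$ and a coefficient $f$ of $F$, this gives
$ef\in\sum_{\beta'\le\beta}X^{\le}X^+_{\beta'}$.

The set $Q_+$ is well ordered by $\ell$. By induction on $\beta$, the space
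$\sum_{\beta'\le\beta}X^{\le}X^+_{\beta'}$ is stable under right multiplication by $X^{\le}$:
move a generator of $X^{\le}$ past the last factor of a monomial in $X^+$, and apply the
induction hypothesis to the remaining factors. Hence $X=X^{\le}X^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
By Theorems~\ref{normal} and~\ref{pres}, $T^\circ$ is the image of $\bar c\,T_\mu$ under a
homomorphism to $\CB$. The images of the $c_n$ commute with the coefficients of $T$, so they lie
in $\Bbbk$. This gives the required form.

Any decomposition as in the theorem yields one as in Theorem~\ref{normal}, once the leading
coefficient of $c$ is absorbed into $g'$. So Proposition~\ref{uniq} gives the uniqueness. The
remaining assertions are Propositions~\ref{exist} and~\ref{reg}.\qed

\section{Rational Lax matrices over division algebras}\label{s:rat}

\subsection{Separation of variables}
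Following the method of Sklyanin \cite{S} and of \cite{GKLO}, we recover the variables $w_{i,k}$
as the poles of the currents.

\begin{Prop}\label{sov}
Let $\mu$ be antidominant, and let $\psi\colon Y_\mu\otimes\Bbbk\to\BD$ be a homomorphism to a
division algebra. Suppose that the centralizer of its image is $\Bbbk$ and that all
$\psi(x_i^\pm(z))$ lie in $\BD(z)$. Then $\ker\psi=\ker\Psi_D$ for some divisor $D$.
\end{Prop}

\begin{proof}
We omit $\psi$ from the notation. Until the end of Step 3, fix $i$ and write $e(z)=x_i^+(z)$ and
$d=d_i$.

\smallskip
\emph{Step 1: the denominator of $e(z)$.}
The polynomials $P\in\BD[z]$ with $Pe\in\BD[z]$ form a nonzero left ideal. Let $W$ be its monic
generator. For $y\in\BD$, the series $[y,W]e+W[y,e]$ is polynomial, and $\deg[y,W]<\deg W$.
Hence
\begin{equation}\label{min}
 W[y,e]+Pe\in\BD[z]\ \text{ with }\ P\in\BD[z],\ \deg P<\deg W
 \quad\Longrightarrow\quad [y,W]=P.
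\end{equation}
In particular, $W$ commutes with every $y$ that commutes with $e$. If $y$ is a coefficient of
some $\log A_j$, then \eqref{Ax} gives $[y,e]\in\BC[z]e+\BD[z]$. So $W$ also commutes with
$Y^0_\mu$.

For $y=x^+_{i,0}$, formulas \eqref{rank1} and \eqref{min} give $[x^+_{i,0},W]=d\,We$. Thus $W$
and $A_i$ conjugate $x^+_{i,0}$ in the same way. Applying $\ad t$, we get the same for every
$x^+_{i,n}$. So the coefficients of $A_iW^{-1}$ commute with $e$, and hence with $W$. Therefore
$\Bbbk$, $Y^0_\mu$ and the coefficients of $W$ generate a commutative subfield $\sF\subset\BD$.

Let $\sC\subset\sF$ be the subfield of elements commuting with $e$. It contains the coefficients
of $A_iW^{-1}$ and of all $A_j$ with $j\ne i$.

\smallskip
\emph{Step 2: the roots $w_1,\dots,w_a$ of $W$ are algebraically independent over $\sC$.}
For $P=\sum P_nz^n\in\sF[z]$, applying $\ad t$ shows that $\sum P_nx^+_{i,n}=0$ if and only if
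$Pe$ is polynomial. Hence
\[
 \sum_n\sF x^+_{i,n}\cong\sF[\sigma]/(W(\sigma)).
\]
On this space, right multiplication by an element of $\sC$ equals left multiplication by it.
Right multiplication by $W(z)$ is multiplication by $W(z)(z-\sigma+d)/(z-\sigma)$.

Specialize $\sigma$ to $w_k$ in an algebraic closure of $\sF$. We find that every symmetric
polynomial over $\sC$ that vanishes at $(w_1,\dots,w_a)$ still vanishes when $w_k$ is replaced
by $w_k-d$. The common zero set of these polynomials is the Zariski closure, over $\sC$, of the
permutations of $(w_1,\dots,w_a)$. So it is stable under the translation of each coordinate by
$-d$. It is therefore the whole affine space, as required.

\smallskip
\emph{Step 3: the divisor.}
By \eqref{xx1}, the commutator of the polynomial $We$ with $x^-_{i,0}$ shows that
$[W,x^-_{i,0}]e+W\xi_i$ is polynomial. By \eqref{rank1} and Step 1,
$e(z)W(z-d)=W(z-d)e(z-d)$ is polynomial. Hence
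\begin{equation}\label{num}
 \xi_i(z)W(z)W(z-d)\ \text{ is a polynomial.}
\end{equation}
Its coefficients lie in $\sC$ by \eqref{Adef}. By Step 2, $W(z)W(z-d)$ is the reduced denominator
of $\xi_i(z)$. So $W$ is determined by $\xi_i$.

The anti-automorphism gives the same statements for the monic generator of the right ideal
$\{P: x_i^-P\in\BD[z]\}$. That generator therefore equals $W$, and we denote it by $W_i$.

By Step 1 and its mirror image, $W_i$ commutes with $x_j^\pm$ for $j\ne i$, and $A_iW_i^{-1}$
commutes with $x_i^\pm$. Hence $A_iW_i^{-1}\in\Bbbk((z^{-1}))$. By Step 2, the roots $w_{i,k}$ of
all the $W_i$ are algebraically independent over $\Bbbk$. By \eqref{Adef}, $\xi_i$ has the form
given in \eqref{gklo}, for some monic series $Z_i\in\Bbbk((z^{-1}))$.

By \eqref{num}, $Z_i\prod_{j\ne i}W_{j|i}$ is a polynomial. So $Z_i$ is rational. Any pole of
$Z_i$ would be algebraic over $\Bbbk$ and also a shift of some $w_{j,k}$, which is impossible.
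Thus $Z_i$ is a polynomial, and $(\mu,(Z_i))$ is a divisor $D$.

\smallskip
\emph{Step 4: comparison of the kernels.}
The maps $\psi$ and $\Psi_D$ have the same kernel on $Y^0_\mu\otimes\Bbbk$. The quotient
$\Lambda$ is the ring of polynomials in the $w_{i,k}$ that are symmetric for each $i$. Let
$\widetilde Y$ be the quotient of $Y_\mu\otimes\Bbbk$ by the ideal generated by this kernel.
We claim that the $(\Bbbk(w),\widetilde Y)$-bimodule $M=\Bbbk(w)\otimes_\Lambda\widetilde Y$ is
simple.

Let $w'_{i,k}\in w_{i,k}+d_i\BZ$. Say that $m\in M$ has weight $w'$ if
$mW_i(z)=\prod_k(z-w'_{i,k})m$ for all $i$. Distinct $w'$ define distinct characters of
$\Lambda$. By \eqref{rank1} and its mirror image, $W_i(z)x_i^+(z)$ and $W_i(z-d_i)x_i^-(z)$ are
polynomial over $\widetilde Y$. So we can define operators $y^\pm_{i,k}$ on weight vectors by
\[
 m\,x_i^+(z)=\sum_k\frac{m\,y^+_{i,k}}{z-w'_{i,k}},\qquad
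 m\,x_i^-(z)=\sum_k\frac{m\,y^-_{i,k}}{z-w'_{i,k}-d_i}.
\]
By \eqref{Ax}, $y^\pm_{i,k}$ changes the weight by $w'_{i,k}\mapsto w'_{i,k}\mp d_i$. As
$1\otimes1$ has weight $w$, the bimodule $M$ is the direct sum of its weight spaces.

For $(i,k)\ne(j,l)$, the weight components of \eqref{xx2} show that $m\,y^\pm_{i,k}y^\pm_{j,l}$
is a nonzero multiple of $m\,y^\pm_{j,l}y^\pm_{i,k}$. Indeed, the two coefficients differ from
$w_{i,k}-w_{j,l}$ by constants. The weight components of \eqref{xx1} give
$m\,y^+_{i,k}y^-_{j,l}=m\,y^-_{j,l}y^+_{i,k}$. They also show that $y^\pm_{i,k}y^\mp_{i,k}$ acts
on $m$, up to sign, by a residue of the function $\xi_i(z)$ in \eqref{gklo} evaluated at $w'$.
These residues are nonzero. So all the $y^\pm_{i,k}$ are invertible and commute up to nonzero
scalars on each weight space. Hence each weight space of $M$ has dimension at most one, and each
nonzero weight vector generates $M$. This proves the claim.

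Let $\CB$ be the image of $\psi$ or of $\Psi_D$. It is a quotient of $\widetilde Y$ and a domain
containing $\Lambda$. So it embeds into $\Bbbk(w)\otimes_\Lambda\CB$. The latter is a nonzero
quotient of $M$, and hence equals $M$. In both cases, the kernel of $\widetilde Y\to\CB$ is
therefore the kernel of $\widetilde Y\to M$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
First consider a polynomial Lax matrix of degree $n$. Filter the algebra generated by its
coefficients by giving degree $n+1-k$ to the coefficients of $z^k$. Since $R\in\CN$, relation
\eqref{rtt} shows that the associated graded algebra is commutative. It is also finitely
generated. So the algebra is Noetherian, and it is an Ore domain whenever it is a domain. This
proves the last assertion of the theorem. By Theorem~\ref{pres}, the image of $\Psi_D$ is
generated by the coefficients of $\sT_D$, so it too is an Ore domain.

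Now let $T$ be as in the theorem. It is central, so $T=c\,g\,\psi(T_\mu)\,g'$ by
Theorem~\ref{main1}. The centralizer of the image of $\psi$ is $\Bbbk$. The Gauss factors
$\psi(F)$ and $\psi(E)$ of the rational matrix $g^{-1}Tg'^{-1}$ are rational. By \eqref{simple},
their simple root components are $\psi(x_i^\mp(z+\sigma))\,\pi(x^\pm_{i,0})$. Applying a nonzero
$\sigma$-eigenfunctional on $\BC[\sigma]\pi(x^\pm_{i,0})$, we see that every $\psi(x_i^\mp(z))$
is rational.

By Proposition~\ref{sov}, the image of $\psi$ is isomorphic to the image of some $\Psi_D$. This
isomorphism extends to an embedding $\BD\hookrightarrow\Frac\CA_D$. It sends $T$ to
$c\,g\,\sT_Dg'$ for a new series $c\in\Bbbk((z^{-1}))^\times$. Since $c\,v^*\sT_Dv_-$ is
rational, $c\in\Bbbk(z)$.

Finally, any such embedding gives a decomposition as in Theorem~\ref{main1} with
$\ker\psi=\ker\Psi_D$. So $T$ determines $\mu$ and $\ker\Psi_D$. These determine $Z_i$, which is
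the largest monic factor in $\Bbbk[z]$ of the numerator of $\Psi_D(\xi_i(z))$.\qed

\subsection{Examples}
Let $T(z)$ be an invertible polynomial Lax matrix over a Weyl algebra, and suppose that its
coefficients generate the division ring of fractions. Then $\Bbbk=\BC$. The embedding of
Theorem~\ref{main2} is a canonical transformation: it expresses the oscillators through the
$w_{i,k},u_{i,k}$ and turns $T(z)$ into $c(z)g\sT_D(z)g'$.

This applies to the oscillator Lax matrices of \cite{F} and to their $B$ and $C$ analogues,
discussed in \cite[\S2.3.5, Example 4 of \S3.3, \S4.3]{FT}. Their coefficients include all the
annihilation operators. In the notation of \cite{FT}, they also yield one of the following: the
block $\bar{\mathbf A}\mathbf A$; the row $\bar{\mathbf w}$; or the pair
$\bar{\mathbf w}\mathbf w$ and
$\mathbf w\bar{\mathbf w}-\mathrm J\bar{\mathbf w}^t\mathbf w^t\mathrm J$. In each case one can
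solve linearly for the creation operators over the field generated by the annihilation
operators.

Several of these matrices were expected in \cite{FT} to be canonically equivalent to particular
$\sT_D(z)$. The argument above proves equivalence with a unique $\sT_D(z)$. We do not compute
these divisors here.

\section{Further directions}\label{s:further}

\subsection{Degenerate solutions}
We have not classified non-invertible Lax matrices. They include the products
$T_\mu(z)\,\Pi\,T_\nu(z)$ over $Y_\mu\otimes Y_\nu$, where $\Pi$ is a singular constant solution
of \eqref{rtt}. The proof of Lemma~\ref{smith} still applies to central ones, with a zero block
at the end.

\subsection{Polynomial oscillator forms}
It is asked in \cite[\S5.3]{FT} which $\sT_D(z)$ become polynomial in the oscillators after a
canonical transformation. We do not answer this. Theorem~\ref{main2} shows that there are no
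invertible polynomial Lax matrices over Weyl algebras outside this family, provided the divisor
may depend on central parameters.

\end{document}
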